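\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\ka{\kappa}
\newcommand\kb{\bar\kappa}
\newcommand\ga{\gamma}
\newcommand\si{\sigma}
\newcommand\de{\delta}
\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb E}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\mc{\mathcal}
\newcommand\dd{\,\mathrm d}
\newcommand\Qs{Q_{\mathrm s}}
\newcommand\Ql{Q_{\mathrm l}}
\newcommand\gr{\mathfrak g}
\newcommand\M{\mathbf M}

\begin{document}

\title{Moment Intermittency in the PAM with a Voter Catalyst and Fast Diffusion}
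\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve the parabolic Anderson model (PAM) $\partial_tu=\ka\Delta u+\ga\xi u$ on $\Z^d$, where $d\geq5$ and $\xi$ is the nearest-neighbor voter model in equilibrium with density $\rho$. We prove that the Lyapunov exponents of $u$ satisfy
\[\lambda_p(\ka)=\rho\ga+\frac{\alpha+\beta p^2+o(1)}{\ka}\qquad\text{as }\ka\to\infty.\]
Here $\alpha$ is an explicit Green function term. The constant $\beta$ is a Hartree ground state energy if $d=5$, and vanishes if $d\geq6$. This has the following consequences:

\noindent\textbf{(1)} For integer $p$, it proves a 2010 conjecture of G\"artner, den Hollander, and Maillard. In particular, the five-dimensional model is intermittent for large $\ka$.

\noindent\textbf{(2)} The expansion holds for every real $p>0$, and also for the quenched exponent $p=0$. For $d=5$, this identifies the upper tail of $\log u$ on the scale $t/\ka$.
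\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the discrete parabolic Anderson model (PAM) with a time-dependent random potential:
\begin{equation}\label{PAM}
\begin{cases}\partial_tu(t,x)=\ka\Delta u(t,x)+\ga\,\xi_t(x)\,u(t,x)\\ u(0,x)=1\end{cases},\qquad t\geq0,~x\in\Z^d.
\end{equation}
Here $\ka,\ga>0$ and $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. One thinks of $u$ as the mean density of a reactant that diffuses and branches in the presence of a catalyst $\xi$. The basic question is whether the growth of $u$ is carried by rare peaks, and the usual test compares the growth rates of its moments.

\begin{definition}
Write $\mathbf P$ and $\langle\cdot\rangle$ for the law of $\xi$ and its expectation. Let
\[\Lambda_p(\ka,t):=\frac1{pt}\log\langle u(t,0)^p\rangle\quad(p>0),\qquad\Lambda_0(\ka,t):=\frac1t\langle\log u(t,0)\rangle.\]
The upper and lower limits of $\Lambda_p(\ka,t)$ as $t\to\infty$ are denoted $\overline\lambda_p(\ka)$ and $\underline\lambda_p(\ka)$, and we write $\lambda_p(\ka)$ when they agree. The model is intermittent between the orders $p<p'$ if $\overline\lambda_p(\ka)<\underline\lambda_{p'}(\ka)$.
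\end{definition}

\begin{remark}
Since $0\leq t^{-1}\log u(t,0)\leq\ga$ for the catalyst below, $\lambda_0$ equals the almost sure (quenched) growth rate whenever the latter exists and is deterministic.
\end{remark}

\subsection{The Voter Catalyst}

In the voter model, each site holds an opinion in $\{0,1\}$ and, at rate one, copies that of a uniformly chosen neighbor. We fix $\rho\in(0,1)$. Unless stated otherwise, $d\geq5$ and $(\xi_t)_{t\in\R}$ is the stationary voter model whose marginal is the long-time limit of the process started from i.i.d.\ Bernoulli$(\rho)$ opinions \cite[Chapter V]{Lig}.

Let $h_v(x)$ be the kernel of $P_v:=e^{v\Delta/2d}$, and set
\[G:=\int_0^\infty h_v(0)\dd v,\qquad G^*:=\int_0^\infty v\,h_v(0)\dd v,\qquad\si:=\frac{\rho(1-\rho)}G.\]
We also need the Hartree (or polaron) constant
\begin{equation}\label{Hartree}
\mc P:=\sup_{F\in H^1(\R^5),~\|F\|_2=1}\left(\iint\frac{F(x)^2F(y)^2}{16\pi^2|x-y|}\dd x\dd y-\|\nabla F\|_2^2\right).
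\end{equation}
It is finite by Hardy's inequality, and positive by dilating any trial function.

\subsection{Moments of the Catalytic PAM - Known Results}

\subsubsection{Reversible Catalysts}
G\"artner and den Hollander \cite{GH} treated a catalyst made of independent random walks. With Maillard, they then treated the symmetric exclusion process \cite{GHM07,GHM09}. In both cases, for $d\geq3$ and integer $p$ (such that the exponent is finite), $\lambda_p(\ka)$ exceeds the mean of the potential by a multiple of $1/\ka$ as $\ka\to\infty$. The coefficient is a Green function term, to which a term related to the polaron problem \cite{DV} is added when $d=3$.

\subsubsection{Voter Catalyst}
The voter model is not reversible, so it has no Rayleigh--Ritz formula for $\lambda_p$. Using coalescing random walks instead, G\"artner, den Hollander, and Maillard \cite{GHM10} showed the following for $p\in\mathbb N$:
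\begin{itemize}
\item $\lambda_p(\ka)$ exists, and is the same for the Bernoulli and equilibrium initial laws.
\item If $d\leq4$, then $\lambda_p(\ka)=\ga$.
\item If $d\geq5$, then the model is intermittent for small $\ka$, and $\lambda_p(\ka)\to\rho\ga$ as $\ka\to\infty$.
\end{itemize}
Maillard, Mountford, and Sch\"opfer \cite{MMS} later established the dichotomy between trivial and nontrivial exponents for general voting kernels. Quenched exponents in dynamic environments are studied in \cite{GHM12,EHM}.

\subsubsection{Real Moments}
For time-independent potentials, noninteger moments can be reached by a spectral expansion \cite{GK}. Gaudreau Lamarre, Ghosal, and Liao \cite{GGL} brought this method to singular Gaussian noises, for all $p>0$, by letting a regularization vanish jointly with the asymptotic parameter. They point out that the expansion is not available when the noise depends on time.

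\subsection{Motivational Problem and Outline of Results}

The rate at which $\lambda_p(\ka)$ approaches $\rho\ga$ was left as a conjecture in \cite{GHM10}.

\begin{conjecture}[\cite{GHM10}]\label{Conj}
For $d\geq5$, $p\in\mathbb N$, $\ga>0$, and $\rho\in(0,1)$,
\[\lim_{\ka\to\infty}2d\ka\big(\lambda_p(\ka)-\rho\ga\big)=\frac{\rho(1-\rho)\ga^2}{G}\,G^*+\mathbf 1_{\{d=5\}}(2d)^5\left(\frac{\rho(1-\rho)\ga^2}{G}\,p\right)^2\mc P.\]
\end{conjecture}

We know of no earlier proof in any dimension or for any $p$. In {\bf Theorem \ref{Main}} we prove the conjecture and extend it to every real $p\geq0$. In {\bf Theorem \ref{Tail}} we deduce intermittency and upper tail asymptotics for $d=5$.

\subsection{Discussion}

Our expansion has precision $o(1/\ka)$. It therefore does not decide whether distinct exponents coincide exactly for large $\ka$ when $d\geq6$. It also says nothing about intermediate values of $\ka$. For noninteger $p$ we neither prove nor use that $\overline\lambda_p=\underline\lambda_p$.

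\subsection{Organization of this Paper}

Section \ref{Results} describes the approach and states the theorems. Section \ref{Notations} contains notations and a heuristic computation. The proofs occupy Sections \ref{Part1}--\ref{Variational}.

\section{Main Results}\label{Results}

\subsection{Our Approach: The Catalyst as an Asymptotically Singular Noise}

On the spatial scale $\ka$, the voter model resembles a singular Gaussian noise regularized at scale $1/\ka$. Its time-integrated covariance is a Riesz kernel with exponent $\omega=d-4$. In the classification of \cite{GGL}, this exponent is subcritical exactly when $d=5$.

We follow two principles from \cite{GGL}. The first is to keep the regularization, so that the microscopic contribution and the Hartree contribution appear in a single limit. The second is that, once the solution is localized, its $p^{\mathrm{th}}$ moment is governed by a one-particle problem whose interaction is multiplied by $p$, whether or not $p$ is an integer.

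Two ingredients make these principles applicable here:
\begin{enumerate}
\item A Gaussian approximation of the Laplace functional of the voter model that is uniform in time (Proposition \ref{Gauss}). It does not use reversibility.
\item A substitute for the spectral expansion (Lemma \ref{OneClass}). We sort the Feynman--Kac paths into classes with nearly identical macroscopic occupation measures. Within one class, a suitably tilted log-moment is almost affine at the integers. Convexity then forces it to be almost affine in between.
\end{enumerate}

\begin{remark}
Several tools are borrowed. Exponential martingales with a replacement of the compensator are standard in hydrodynamic large deviations \cite{KOV}. A separation of scales in the polaron action is already central to \cite{GH}. We linearize the Hartree energy by completing a square, as in \cite{LT}, and we discretize occupation measures by Maurey's sampling argument \cite{Pis}. The trial density in Section \ref{Part4} is in the spirit of the test functions of \cite{GHM07}.
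\end{remark}

\subsection{Main Results Part 1 - Lyapunov Exponents}

Define
\[\alpha:=\frac{\si\ga^2G^*}{2d},\qquad\beta:=\mathbf 1_{\{d=5\}}(2d)^4\si^2\ga^4\mc P.\]

\begin{theorem}\label{Main}
Let $d\geq5$, $\ga>0$, and $\rho\in(0,1)$. For every real $p\geq0$,
\[\lim_{\ka\to\infty}\ka\big(\underline\lambda_p(\ka)-\rho\ga\big)=\lim_{\ka\to\infty}\ka\big(\overline\lambda_p(\ka)-\rho\ga\big)=\alpha+\beta p^2.\]
In particular, Conjecture \ref{Conj} holds.
\end{theorem}

Thus the quenched and annealed exponents agree at order $1/\ka$ if and only if $d\geq6$.

\subsection{Main Results Part 2 - Intermittency and Tails}

\begin{theorem}\label{Tail}
Let $d=5$. If $0\leq p<p'$, then the model is intermittent between the orders $p$ and $p'$ for all large $\ka$. Moreover, for every $y>0$,
\[\lim_{\ka\to\infty}\limsup_{t\to\infty}\frac\ka t\log\mathbf P\left[\log u(t,0)>t\Big(\rho\ga+\frac{\alpha+y}\ka\Big)\right]=-\frac{2y^{3/2}}{3\sqrt{3\beta}},\]
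and the same holds with $\liminf$ in place of $\limsup$.
\end{theorem}

The first claim is immediate from Theorem \ref{Main}. For the second, take any $\ka_n\to\infty$, and let $Y_n:=\log u(t_n,0)-t_n(\rho\ga+\alpha/\ka_n)$ with $\ka=\ka_n$. Provided that $t_n$ grows fast enough, Theorem \ref{Main} gives
\[\frac{\ka_n}{t_n}\log\langle e^{pY_n}\rangle\to\beta p^3\]
for all rational $p>0$, and hence for all $p>0$ by convexity. The limit is differentiable and strictly convex. The one-sided G\"artner--Ellis theorem \cite{PS} therefore yields the tail exponent $-\sup_{p>0}(py-\beta p^3)$ along every such sequence, which is the claim.

\subsection{Proof Index}

The case $p>0$ of Theorem \ref{Main} is proved in Section \ref{Outline3}. It relies on the estimates of Sections \ref{Part1}--\ref{Part3} and on a variational limit proved in Section \ref{Variational}. The case $p=0$ is proved in Section \ref{Part4}.

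\section{Notations and Heuristics}\label{Notations}

We say that a statement holds \emph{eventually} if it holds for all large $\ka$ and then for all large $t$. The threshold for $\ka$ may depend on the parameters already fixed, and the threshold for $t$ may also depend on $\ka$. Constants $C$ may depend on $d,\ga,\rho,p$. Other dependencies are shown as subscripts.

\subsection{Random Walk and Voter Model Notations}

Let $X$ be the random walk with generator $\ka\Delta$, independent of $\xi$. Its law, expectation, and filtration are $\mathbb P$, $\E$, and $(\mc F_s)$. It starts from $0$ unless a subscript is shown. Set
\[\kb:=2d\ka,\qquad\gr:=G^*/\kb,\]
so that $X_s$ has law $h_{\kb s}$. We write $(f,g):=\sum_xf(x)g(x)$ and $\mathscr S(f):=(f,-\Delta f)$, and let $\mc D(k)$ be the Fourier symbol of $-\Delta/2d$. We have $h_v(x)\leq h_v(0)\leq C(1+v)^{-d/2}$ and $\|h_v\|_2^2=h_{2v}(0)$. Since $d\geq5$, it follows that
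\[H:=\int_0^\infty\|h_v\|_2\dd v<\infty.\]

In a configuration $\zeta$, the site $x$ flips at rate $c_x(\zeta):=\frac1{2d}\sum_{y\sim x}\mathbf 1_{\{\zeta(y)\neq\zeta(x)\}}\leq1$. The following are standard consequences of the graphical construction and its dual coalescing walks \cite{Lig,CG}:
\begin{itemize}
\item[(V1)] $\langle\xi_{s+v}(x)\mid\xi_s\rangle=P_v\xi_s(x)$.
\item[(V2)] Two coupled voter models that initially differ only at $z$ differ at $x$ after time $v$ with probability $h_v(x-z)$.
\item[(V3)] Start from i.i.d.\ Bernoulli$(\rho)$ opinions at time $-R$. As $R\to\infty$, the finite-dimensional distributions converge to those of the stationary process, and $\langle c_x(\xi_s)\rangle\to2\si$.
\item[(V4)] In equilibrium, $\xi_s$ has spatial spectral density $\si/\mc D(k)$ with respect to $\mathrm dk/(2\pi)^d$.
\end{itemize}
The constant in (V3) arises because two dual walks started from neighboring sites never meet with probability $1/G$.

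\subsection{Quadratic Forms}

A \emph{profile} is a bounded measurable map $V:[0,\infty)\to\ell^1(\Z^d)$ that vanishes for large times. It is a \emph{probability profile} if $V_s$ is a probability measure for $s\leq t$ and zero for $s>t$. The main example is $\de_X:=(\de_{X_s})_{s\leq t}$. For a profile supported in $[0,t]$, let
\[S(V):=\int_0^t(V_s,\xi_{t-s}-\rho)\dd s.\]
The Feynman--Kac formula then reads
\begin{equation}\label{FK}
e^{-\rho\ga t}u(t,0)=\E\big[e^{\ga S(\de_X)}\big].
\end{equation}
For any profiles, define $\Psi V(s):=\int_0^sP_{s-r}V_r\dd r$ and
\[Q(V,V'):=\int_0^\infty\big(\Psi V(s),\Psi V'(s)\big)\dd s,\qquad\mc R(V):=\int_0^\infty\|\Psi V(s)\|_2^3\dd s.\]
We abbreviate $Q(V):=Q(V,V)$, and likewise for other bilinear forms. Note that $Q^{1/2}$ and $\mc R^{1/3}$ are seminorms. Since $\|P_vf\|_2\leq\|h_v\|_2\|f\|_1$, Young's inequality in time gives
\begin{equation}\label{Young}
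\sup_s\|\Psi V(s)\|_2\leq H\sup_s\|V_s\|_1,\qquad Q(V)\leq H^2\int_0^\infty\|V_s\|_1^2\dd s.
\end{equation}
The semigroup property and Plancherel's theorem give, respectively,
\begin{align}
Q(V,V')&=\frac12\iint\int_{|s-r|}^\infty(V_s,P_vV'_r)\dd v\dd s\dd r,\label{Kernel}\\
Q(V)&=\int_\R\int_{[-\pi,\pi]^d}\frac{|\widehat V(\varpi,k)|^2}{\varpi^2+\mc D(k)^2}\,\frac{\mathrm dk\dd\varpi}{(2\pi)^{d+1}}.\label{Fourier}
\end{align}

Given $\eps\in(0,1)$, put $a:=\eps\ka^2$. We split $Q=\Qs+\Ql$ into short-range and long-range parts, where
\[\Ql(V,V'):=Q(P_{a/2}V,P_{a/2}V').\]
By \eqref{Kernel},
\begin{equation}\label{Short}
\Qs(V,V')=\frac12\iint(V_s,\phi_{|s-r|}*V'_r)\dd s\dd r,\qquad\phi_w:=\int_w^{w+a}h_v\dd v.
\end{equation}
The time integral of the kernel of $\Ql$ is the positive definite function
\[W:=\int_0^\infty v\,h_{v+a}\dd v,\qquad0\leq W\leq W(0)\leq C_\eps\ka^{4-d}\leq C_\eps/\ka.\]
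Let $\|\mu\|_W^2:=(\mu,W*\mu)$. Dropping either term in the denominator of \eqref{Fourier} yields
\begin{equation}\label{Long}
\Ql(V)\leq\int\|V_s\|_W^2\dd s,\qquad\Ql(\partial_sY)\leq h_a(0)\int\|Y_s\|_1^2\dd s,
\end{equation}
where $Y$ is any Lipschitz profile with $Y_0=0$. In particular, $\Ql(V)\leq tW(0)$ for every probability profile. Finally, for $\theta>0$, let
\[\M_{\ka,\eps}(\theta):=\sup_{\|f\|_2=1}\big(\theta\|f^2\|_W^2-\ka\mathscr S(f)\big).\]
Spreading out $f$ shows that $\M_{\ka,\eps}(\theta)\geq0$.

\subsection{Heuristic Derivation of Theorem \ref{Main}}

This paragraph is not used in the proofs. Let $p$ be an integer. If $\xi$ were Gaussian, then \eqref{FK} would turn $e^{-p\rho\ga t}\langle u(t,0)^p\rangle$ into the expectation of $\exp(\si\ga^2Q(\sum_i\de_{X^i}))$ over $p$ independent walks.

At short range each walk only meets its own recent past, which contributes $\gr t$ per walk. At long range the walks can gain $p^2t\|f^2\|_W^2$ by adopting a common occupation density $f^2$, at a cost of $p\ka t\mathscr S(f)$. This suggests that
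\[\lambda_p(\ka)-\rho\ga\approx\si\ga^2\gr+\M_{\ka,\eps}(p\si\ga^2).\]
The first term is $\alpha/\ka$. When $d=5$ we have $W(x)\approx(2d)^2/(16\pi^2|x|)$, and the second term is approximately $\beta p^2/\ka$.

\section{Proof of Theorem \ref{Main} Part 1 - Gaussian Approximation}\label{Part1}

\subsection{Outline}

This section proves the following estimate, whose constant does not depend on $t$.

\begin{proposition}\label{Gauss}
For all $B,\eta>0$ there is $C_{B,\eta}$ with the following property. For every $t>0$ and every profile $V$ supported in $[0,t]$ with $\sup_s\|V_s\|_1\leq B$,
\[\Big|\log\big\langle e^{S(V)}\big\rangle-\si Q(V)\Big|\leq\eta\,Q(V)+C_{B,\eta}\,\mc R(V).\]
\end{proposition}

The proof uses one martingale identity twice. The first use shows that weighted sums of flip rates concentrate. The second reduces $S(V)$ to such a sum.

\subsection{Proof of Proposition \ref{Gauss}}

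Until the last step, $\langle\cdot\rangle$ refers to the voter model started from i.i.d.\ opinions at time $-R$. We set $T:=t+R$. The symbol $o(1)$ refers to $R\to\infty$ with everything else fixed.

\subsubsection{Step 1. A Martingale Identity}
Let $b$ be a profile, and let $f_s(\zeta)$ be either $(b_s,\zeta-\rho)$ or $\sum_xb_s(x)c_x(\zeta)$. Put
\[F:=\int_0^Tf_s(\xi_{t-s})\dd s,\qquad U_s(\zeta):=\Big\langle\int_0^sf_r(\xi_{t-r})\dd r~\Big|~\xi_{t-s}=\zeta\Big\rangle.\]
Let $J_s(z,\zeta)$ be the change in $U_s(\zeta)$ caused by flipping $z$. By (V2), $\sum_z|J_s(z,\zeta)|$ is bounded.

By Dynkin's formula, $F=U_T(\xi_{-R})+M$, where $M$ is the terminal value of a bounded martingale. At time $t-s$, this martingale jumps by $J_s(z,\xi_{t-s})$ at rate $c_z(\xi_{t-s})$. Hence, with $\varphi(y):=e^y-1-y$ and $\theta\in\R$,
\begin{equation}\label{Mart}
\big\langle e^{\theta M-\Gamma_\theta}\mid\xi_{-R}\big\rangle=1,\qquad\Gamma_\theta:=\int_0^T\sum_zc_z(\xi_{t-s})\,\varphi\big(\theta J_s(z,\xi_{t-s})\big)\dd s.
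\end{equation}

\subsubsection{Step 2. Concentration of Flip Rates}
Write $\psi_s:=\Psi V(s)$, so that $\|\psi_s\|_\infty\leq\|\psi_s\|_2\leq HB$ by \eqref{Young}. Define
\[\Xi:=\int_0^T\sum_x\psi_s(x)^2c_x(\xi_{t-s})\dd s.\]
By (V3) and dominated convergence, $\langle\Xi\rangle=2\si Q(V)+o(1)$. We claim that for every $\theta\in\R$,
\begin{equation}\label{Conc}
\log\big\langle e^{\theta\Xi}\big\rangle\leq2\theta\si Q(V)+C_{B,\theta}\mc R(V)+o(1).
\end{equation}

Apply Step 1 with $F=\Xi$. Flipping $z$ changes $f_s$ by at most
\[b'_s(z):=\psi_s(z)^2+\frac1{2d}\sum_{x\sim z}\psi_s(x)^2\qquad(s\leq T),\]
and $\|b'_s\|_1=2\|\psi_s\|_2^2$. By (V2), we have $|J_s(z,\zeta)|\leq\Psi b'(s)(z)$, which is at most $C_B$ by \eqref{Young}. Using \eqref{Young} once more,
\[\Gamma_\theta\leq C_{B,\theta}Q(b')\leq C_{B,\theta}\int_0^\infty\|\psi_s\|_2^4\dd s\leq C_{B,\theta}\mc R(V).\]
For the initial condition, McDiarmid's inequality gives
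\[\log\big\langle e^{\theta U_T(\xi_{-R})}\big\rangle\leq\theta\langle\Xi\rangle+\frac{\theta^2}8\|\Psi b'(T)\|_2^2.\]
Finally, $\|\Psi b'(T)\|_2\leq2\int_0^T\|h_{T-r}\|_2\|\psi_r\|_2^2\dd r=o(1)$, because $H<\infty$ and $\|\psi_r\|_2\to0$ as $r\to\infty$. Together with \eqref{Mart}, these bounds prove \eqref{Conc}.

\subsubsection{Step 3. Conclusion}
Now apply Step 1 with $F=S(V)$. By (V1), $U_s(\zeta)=(\psi_s,\zeta-\rho)$, so $J_s(z,\zeta)=\pm\psi_s(z)$. Taylor's formula and $\|\psi_s\|_3\leq\|\psi_s\|_2$ give
\begin{equation}\label{Taylor}
\big|\Gamma_\theta-\tfrac12\theta^2\,\Xi\big|\leq C_{B,\theta}\mc R(V).
\end{equation}
Let $\theta>1$ and $\theta':=\theta/(\theta-1)$. By \eqref{Mart} and H\"older's inequality,
\[\langle e^M\rangle\leq\big\langle e^{\theta'\Gamma_\theta/\theta}\big\rangle^{1/\theta'},\qquad1=\big\langle e^{M/\theta-\Gamma_{1/\theta}}\big\rangle\leq\langle e^M\rangle^{1/\theta}\big\langle e^{-\theta'\Gamma_{1/\theta}}\big\rangle^{1/\theta'}.\]
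Inserting \eqref{Taylor} and \eqref{Conc}, we obtain
\[\theta^{-1}\si Q(V)-C_{B,\theta}\mc R(V)-o(1)\leq\log\langle e^M\rangle\leq\theta\si Q(V)+C_{B,\theta}\mc R(V)+o(1).\]
Both $S(V)$ and $S(V)-M=(\psi_T,\xi_{-R}-\rho)$ are bounded by $Bt$. The latter is centered with variance at most $\|\psi_T\|_2^2=o(1)$. Thus, by (V3), $\langle e^M\rangle$ converges to the equilibrium value of $\langle e^{S(V)}\rangle$ as $R\to\infty$. Choosing $\theta$ close to $1$ completes the proof.\qed

\section{Proof of Theorem \ref{Main} Part 2 - Short-Range Estimates}\label{Part2}

\subsection{Outline}

The next two lemmas show that, on the exponential scale $t/\ka$, the short-range self-interaction of a walk is deterministic. They also show that short-range cross terms and the error $\mc R$ are negligible.

\begin{lemma}\label{ShortLemma}
Let $K\geq1$, and let $\eps$ be small enough depending on $K$. Then
\begin{equation}\label{Cross}
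\E\big[e^{K\Qs(\de_X,\mu)}\big]\leq2
\end{equation}
for all $\ka,t>0$ and every deterministic probability profile $\mu$. Moreover, eventually,
\begin{equation}\label{Self}
\E\big[e^{K|\Qs(\de_X)-\gr t|}\big]\leq e^{t/\ka}.
\end{equation}
\end{lemma}

\begin{lemma}\label{Cubic}
There is a constant $C_1$, depending only on $d$, such that $\E[e^{Q(\de_X)}]\leq e^{C_1t/\ka}$ eventually. For every $K\geq1$, we have $\E[e^{K\mc R(\de_X)}]\leq e^{t/\ka}$ eventually.
\end{lemma}

\subsection{Proof of Lemma \ref{ShortLemma}}

We use Khas'minskii's lemma in the following form. Let $A$ be the time integral of a nonnegative adapted process, and suppose that $\E[A_{s_1}-A_s\mid\mc F_s]\leq y$ for all $s\in[s_0,s_1]$. Then
\begin{equation}\label{Khas}
\E[(A_{s_1}-A_{s_0})^n\mid\mc F_{s_0}]\leq n!\,y^n,\qquad n\in\mathbb N.
\end{equation}
This follows by induction from $(A_{s_1}-A_{s_0})^n=n\int_{s_0}^{s_1}(A_{s_1}-A_s)^{n-1}\dd A_s$.

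Let $(\mu_r)_{r\geq0}$ be any sub-probability measures. We have $\E_x[(\phi_w*\mu_r)(X_{s'})]\leq\int_w^{w+a}h_{v+\kb s'}(0)\dd v$. Integrating, we get for all $x$ and $s\geq0$ that
\begin{equation}\label{Potential}
\E_x\int_0^\infty\!\!\int_0^\infty(\phi_{|s+s'-r|}*\mu_r)(X_{s'})\dd r\dd s'\leq\frac2\kb\int_0^\infty(v\wedge a)\int_v^\infty h_{v'}(0)\dd v'\dd v\leq C\sqrt\eps.
\end{equation}
The last step uses $\int_v^\infty h_{v'}(0)\dd v'\leq Cv^{-3/2}$ and $\sqrt a=\sqrt\eps\,\ka$. By \eqref{Short}, \eqref{Khas}, and \eqref{Potential}, the left side of \eqref{Cross} is at most $(1-CK\sqrt\eps)^{-1}$. This proves \eqref{Cross}.

For \eqref{Self}, let
\[A_s:=\int_0^s\int_0^{s'}\phi_{s'-r}(X_{s'}-X_r)\dd r\dd s',\]
so that $A_t=\Qs(\de_X)$. We split the $r$-integral at time $s$, and apply \eqref{Potential} to the part $r\leq s$. For $s,\tau\geq0$, this gives
\begin{equation}\label{Increment}
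0\leq\E[A_{s+\tau}-A_s\mid\mc F_s]-\int_0^\tau(\tau-w)\,m(w)\dd w\leq C\sqrt\eps,
\end{equation}
where $m(w):=\int_w^{w+a}h_{v+\kb w}(0)\dd v$. The substitution $w\mapsto w/\kb$ shows that $\int_0^\infty m\leq\gr$. With Fatou's lemma, it also shows that $\kb\int_0^1m\to G^*$ as $\ka\to\infty$.

Take $\tau:=\eps^{1/4}\ka$ and $Y:=A_{s+\tau}-A_s$. For large $\ka$, \eqref{Increment} and \eqref{Khas} give
\[\big|\E[Y\mid\mc F_s]-\gr\tau\big|\leq C\sqrt\eps,\qquad\E[Y^n\mid\mc F_s]\leq n!\,(C\eps^{1/4})^n.\]
Expanding the exponential, we find for small $\eps$ that
\[\E[e^{\pm KY}\mid\mc F_s]\leq\exp\big(\pm K\gr\tau+C_K\sqrt\eps\big).\]
We iterate this over $\lfloor t/\tau\rfloor$ consecutive blocks. The remaining increment of $A$ is at most $\tau G^*$. Therefore,
\[\E\big[e^{\pm K(A_t-\gr t)}\big]\leq C_{K,\ka}\exp\big(C_K\eps^{1/4}t/\ka\big).\]
Once $C_K\eps^{1/4}\leq1/2$, summing over the two signs proves \eqref{Self}.\qed

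\subsection{Proof of Lemma \ref{Cubic}}

The first claim follows from $\Ql(\de_X)\leq tW(0)$ and \eqref{Self}, with $K=1$ and one fixed $\eps$.

For the second, let $\eta>0$ and choose $T\geq1$ such that $\int_T^\infty\|h_v\|_2\dd v\leq\eta/2$. Extend $X$ to a two-sided walk, and let $\mc O_s:=\int_{s-T}^s\de_{X_r}\dd r$. For $v\leq T$ we have $h_T\geq h_{T-v}(0)h_v\geq e^{-T}h_v$. Hence $\psi_s:=\Psi\de_X(s)$ satisfies
\[\|\psi_s\|_2\leq\frac\eta2+e^T\|\mc O_s\|_2\mathbf 1_{\{s\leq t+T\}}.\]
Separating the cases $\|\psi_s\|_2\leq\eta$ and $\|\psi_s\|_2>\eta$, we obtain
\begin{equation}\label{CubicSplit}
\mc R(\de_X)\leq\eta\,Q(\de_X)+8e^{3T}\int_0^{t+T}\|\mc O_s\|_2^3\dd s.
\end{equation}

Let $\mc L_r$ be the total time spent at $X_r$ after time $r$. It is exponentially distributed with mean $G/\kb$. Since $\|\mc O_s\|_2^2\leq2\int_{s-T}^s\mc L_r\dd r$, Jensen's inequality gives $\E\|\mc O_s\|_2^3\leq C_T\ka^{-3/2}$. Also $\|\mc O_s\|_2\leq T$, and for each $s$ the variables $\|\mc O_{s+jT}\|_2$, $j\in\Z$, are i.i.d. Applying Jensen's inequality to the average over the offset $s\in[0,T)$, we get for $K'>0$ and $n\in\mathbb N$ that
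\[\E\exp\Big(K'\int_0^{nT}\|\mc O_s\|_2^3\dd s\Big)\leq\Big(\E\big[e^{K'T\|\mc O_0\|_2^3}\big]\Big)^n\leq\exp\big(C_{K',T}\,n\,\ka^{-3/2}\big).\]
Now choose $\eta$ such that $2K\eta\leq1$ and $K\eta C_1\leq1/2$. By \eqref{CubicSplit} and the Cauchy--Schwarz and Jensen inequalities, eventually
\[\log\E\big[e^{K\mc R(\de_X)}\big]\leq\frac t{2\ka}+C_{K,T}\,t\,\ka^{-3/2}\leq\frac t\ka.\qed\]

\section{Proof of Theorem \ref{Main} Part 3 - Real Moments}\label{Part3}

\subsection{Outline}\label{Outline3}

Divide $[0,t]$ into $N:=\lfloor t/\ka^{3/2}\rfloor$ intervals $I_j$ of equal length $\tau\in[\ka^{3/2},2\ka^{3/2}]$. Let
\[L_j:=\frac1\tau\int_{I_j}\de_{X_s}\dd s,\qquad m:=\lceil\ka^{1/4}\rceil.\]
Let $\Omega_0$ be the event that $X$ makes at most $3\kb t$ jumps by time $t$. A Chernoff bound gives $\mathbb P[\Omega_0^c]\leq e^{-\kb t}$.

\begin{lemma}\label{Classes}
Fix $\eps$. Eventually, there is a finite set $\mc N$ of probability profiles $\nu$, each equal to some $\nu_j$ on $I_j$, and a partition $(\mc A_\nu)_{\nu\in\mc N}$ of $\Omega_0$, with the following properties. We have $\log|\mc N|\leq t\ka^{-9/8}$, and on $\mc A_\nu$,
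\begin{equation}\label{Close}
\max_j\|L_j-\nu_j\|_W^2\leq\frac{W(0)}m,\qquad\Ql(\de_X-\nu)\leq C_\eps t\ka^{-5/4}.
\end{equation}
\end{lemma}

We discard the classes of probability zero, and put
\[q_\nu:=\mathbb P[\mc A_\nu],\qquad Z_\nu:=\E\big[e^{\ga S(\de_X)};\mc A_\nu\big].\]

\begin{lemma}\label{OneClass}
Let $p,\eta>0$, and let $\eps$ be small enough depending on $p$ and $\eta$. Eventually, for all $\nu\in\mc N$,
\[\Big|\log\langle Z_\nu^p\rangle-p\log q_\nu-\si\ga^2\big(p^2\Ql(\nu)+p\,\gr t\big)\Big|\leq\eta\Big(\frac t\ka+\log\frac1{q_\nu}\Big).\]
\end{lemma}

\begin{lemma}\label{BestClass}
Fix $\eps$ and $\theta>0$. Eventually,
\[\Big|\frac1t\max_{\nu\in\mc N}\big(\log q_\nu+\theta\Ql(\nu)\big)-\M_{\ka,\eps}(\theta)\Big|\leq C_{\eps,\theta}\,\ka^{-9/8}.\]
\end{lemma}

\begin{lemma}\label{Limit}
For $\theta>0$, one has $\displaystyle\lim_{\eps\to0}\lim_{\ka\to\infty}\ka\M_{\ka,\eps}(\theta)=\mathbf 1_{\{d=5\}}(2d)^4\theta^2\mc P$.
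\end{lemma}

These lemmas imply Theorem \ref{Main} for $p>0$, as follows. Since $|S(\de_X)|\leq t$, the event $\Omega_0^c$ contributes at most $e^{(\ga-\kb)t}\leq1$ to \eqref{FK}. Consequently,
\[\max_\nu\langle Z_\nu^p\rangle\leq e^{-p\rho\ga t}\langle u(t,0)^p\rangle\leq(|\mc N|+1)^{p+1}\max\Big\{1,\max_\nu\langle Z_\nu^p\rangle\Big\}.\]
Fix $\eta\in(0,p)$ and set $\theta_\pm:=\si\ga^2p^2/(p\mp\eta)$. Recall that $\si\ga^2\gr=\alpha/\ka$ and $\M_{\ka,\eps}\geq0$. For small $\eps$ and large $\ka$, Lemmas \ref{Classes}--\ref{BestClass} give
\begin{align*}
p\ka\big(\overline\lambda_p(\ka)-\rho\ga\big)&\leq p\alpha+\eta+(p-\eta)\,\ka\M_{\ka,\eps}(\theta_+)+C_{\eps,\eta}\ka^{-1/8},\\
p\ka\big(\underline\lambda_p(\ka)-\rho\ga\big)&\geq p\alpha-\eta+(p+\eta)\,\ka\M_{\ka,\eps}(\theta_-)-C_{\eps,\eta}\ka^{-1/8}.
\end{align*}
Let $\ka\to\infty$, then $\eps\to0$, then $\eta\to0$. By Lemma \ref{Limit}, both right-hand sides tend to $p(\alpha+\beta p^2)$, as required.

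\subsection{Proof of Lemma \ref{Classes}}

Fix a path in $\Omega_0$. Sample $m$ independent uniform times in $I_j$, and let $\nu_j$ be the empirical measure of the positions of the path at these times. The mean of $\|L_j-\nu_j\|_W^2$ is at most $W(0)/m$. Hence some choice of times satisfies the first bound in \eqref{Close}.

List all $mN$ sampled positions chronologically. Their increments, starting from the origin, form a vector in $\Z^D$, $D:=dmN$, whose $\ell^1$ norm is at most $n_*:=\lfloor3\kb t\rfloor$. The number of such vectors is at most
\[2^D\binom{n_*+D}D\leq\big(2e(1+n_*/D)\big)^D\leq\exp\big(Ct\ka^{-5/4}\log\ka\big).\]
Let $\mc N$ be the set of profiles that these vectors determine, listed in some order. Assign each path in $\Omega_0$ to the first $\nu$ for which the first bound in \eqref{Close} holds.

Let $L$ be the profile equal to $L_j$ on $I_j$. Then $\de_X-L=\partial_sY$, where $Y$ vanishes at the endpoints of each $I_j$ and $\|Y_s\|_1\leq2\tau$. By \eqref{Long}, on $\mc A_\nu$ we have
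\[\Ql(\de_X-\nu)\leq2\Ql(\de_X-L)+2\Ql(L-\nu)\leq8t\tau^2h_a(0)+\frac{2tW(0)}m\leq C_\eps t\big(\ka^{-2}+\ka^{-5/4}\big).\qed\]

\subsection{Proof of Lemma \ref{OneClass}}

Fix $\nu$. Let $\E^\nu$ denote the expectation over independent walks $X,X^1,X^2,\ldots$, each conditioned on $\mc A_\nu$. Let $\mu_s:=\E^\nu[\de_{X_s}]$ for $s\leq t$, which defines a deterministic probability profile. Put $\ell:=t/\ka+\log(1/q_\nu)$, and define
\[\Phi(r):=\log\Big\langle e^{(p-r)\ga S(\mu)}\,\big(\E^\nu\big[e^{\ga S(\de_X)}\big]\big)^r\Big\rangle,\qquad r\geq0.\]
By H\"older's inequality, $\Phi$ is convex. Moreover, $\log\langle Z_\nu^p\rangle=p\log q_\nu+\Phi(p)$.

\subsubsection{Step 1. Reduction to Integers}
Let $j:=\lfloor p\rfloor$. It suffices to prove that
\begin{equation}\label{Affine}
\big|\Phi(n)-\si\ga^2\big(p^2\Ql(\nu)+n\,\gr t\big)\big|\leq\frac{\eta\ell}3\qquad\text{for }n\in\{j,j+1,j+2\}.
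\end{equation}
Indeed, the subtracted expression is affine in $n$. The convex function $\Phi$ lies below its chord on $[j,j+1]$. On the same interval, it lies above the line through its values at $j+1$ and $j+2$. Hence the error at $r=p$ is at most $\eta\ell$.

\subsubsection{Step 2. Integer Values}
For $n$ as in \eqref{Affine}, Fubini's theorem gives
\[e^{\Phi(n)}=\E^\nu\big\langle e^{S(\ga V)}\big\rangle,\qquad V:=\sum_{i=1}^n\de_{X^i}+(p-n)\mu.\]
Let $K$ be large. We apply Proposition \ref{Gauss} to $\ga V$, with $B=\ga(p+4)$ and with $1/K$ in place of $\eta$. Call the resulting constant $C_K'$. Take $\eps$ so small that Lemma \ref{ShortLemma} holds for this $K$.

Consider first the long-range part. We have
\[V-p\nu=\sum_{i=1}^n(\de_{X^i}-\nu)+(p-n)\,\E^\nu[\de_X-\nu].\]
Since $\Ql^{1/2}$ is a seminorm and $\Ql(\nu)\leq C_\eps t/\ka$, the bound \eqref{Close} shows that eventually
\begin{equation}\label{LongError}
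|\Ql(V)-p^2\Ql(\nu)|\leq C_\eps t\ka^{-9/8}\leq\ell/K.
\end{equation}

Next, let $\mc T$ be the following collection of nonnegative random variables, where $i\neq i'$ range over $\{1,\ldots,n\}$:
\[\frac{Q(\de_{X^i})}K,\quad C_K'\mc R(\de_{X^i}),\quad|\Qs(\de_{X^i})-\gr t|,\quad\Qs(\de_{X^i},\mu),\quad\Qs(\de_{X^i},\de_{X^{i'}}).\]
Conditioning one walk on $\mc A_\nu$ increases the expectation of a nonnegative variable by a factor of at most $1/q_\nu$. Thus, Lemmas \ref{ShortLemma} and \ref{Cubic} imply that eventually, uniformly in $\nu$,
\begin{equation}\label{Errors}
\log\E^\nu\big[e^{KY}\big]\leq C\ell\qquad\text{for every }Y\in\mc T,
\end{equation}
with $C$ independent of $K$. For the last type of variable, we apply \eqref{Cross} conditionally on $X^{i'}$. The same bound holds with $X$ in place of $X^i$.

By convexity and bilinearity,
\[Q(\mu)\leq\E^\nu Q(\de_X),\qquad\mc R(\mu)\leq\E^\nu\mc R(\de_X),\qquad\Qs(\mu)=\E^\nu\Qs(\de_X,\mu).\]
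Jensen's inequality and \eqref{Errors} then show that each of $Q(\mu)/K$, $C_K'\mc R(\mu)$, and $\Qs(\mu)$ is at most $C\ell/K$.

We now expand $\Qs(V)$ bilinearly, and bound $Q(V)$ and $\mc R(V)$ by the triangle inequality. Together with Proposition \ref{Gauss} and \eqref{LongError}, this yields
\[\Big|\log\big\langle e^{S(\ga V)}\big\rangle-\si\ga^2\big(p^2\Ql(\nu)+n\,\gr t\big)\Big|\leq\mc E:=C\Big(\frac\ell K+\sum_{Y\in\mc T}Y\Big).\]
Neither $C$ nor the size of $\mc T$ depends on $K$. So, for large $K$, H\"older's and Jensen's inequalities turn \eqref{Errors} into
\[\E^\nu[\mc E]\leq\log\E^\nu\big[e^{\mc E}\big]\leq C\ell/K.\]
The second inequality gives the upper bound in \eqref{Affine} when $K$ is large enough. The first gives the lower bound, by Jensen's inequality.\qed

\subsection{Proof of Lemma \ref{BestClass}}

Write $\M:=\M_{\ka,\eps}(\theta)$.

\subsubsection{Upper Bound}
By \eqref{Long}, $\Ql(\nu)\leq\tau\sum_j\|\nu_j\|_W^2$. On $\mc A_\nu$, the Cauchy--Schwarz inequality and \eqref{Close} give
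\[\|\nu_j\|_W^2\leq2(L_j,W*\nu_j)-\|\nu_j\|_W^2+\frac{2W(0)}{\sqrt m}.\]
Let $E_j$ be the top of the spectrum of $\ka\Delta+2\theta W*\nu_j$ on $\ell^2(\Z^d)$. Since $2(f^2,W*\nu_j)\leq\|f^2\|_W^2+\|\nu_j\|_W^2$, we have $E_j\leq\M+\theta\|\nu_j\|_W^2$.

On $\Omega_0$, the point $X_t$ lies in a box $\mc B$ with at most $(6\kb t+1)^d$ sites. By the Feynman--Kac formula and the operator norm bound on each interval $I_j$,
\[\E\Big[\exp\Big(2\theta\tau\sum_j(L_j,W*\nu_j)\Big);X_t\in\mc B\Big]\leq|\mc B|^{1/2}\exp\Big(\tau\sum_jE_j\Big).\]
Combining these estimates, we get
\[q_\nu e^{\theta\Ql(\nu)}\leq|\mc B|^{1/2}\exp\big(t\M+2\theta tW(0)/\sqrt m\big).\]
This suffices, because $W(0)/\sqrt m\leq C_\eps\ka^{-9/8}$.

\subsubsection{Lower Bound}
Let $f$ be finitely supported with $\|f\|_2=1$, and let $V$ be the probability profile equal to $f^2$ on $[0,t]$. Since $\Ql$ is positive semidefinite, \eqref{Long} gives
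\[\Ql(\de_X)\geq2\Ql(\de_X,V)-t\|f^2\|_W^2.\]
In the kernel formula for $\Ql(\de_X,V)$, extend the $r$-integral from $[0,t]$ to $\R$. This adds at most $C\int_0^t(1+s)^{-1/2}\dd s$, so
\[\Ql(\de_X,V)\geq\int_0^t(W*f^2)(X_s)\dd s-C\sqrt t.\]
Now kill $X$ outside a finite box that contains the origin and the support of $f$. The Perron--Frobenius theorem and the Rayleigh--Ritz formula then yield
\[\liminf_{t\to\infty}\frac1t\log\E\big[e^{\theta\Ql(\de_X)}\big]\geq\theta\|f^2\|_W^2-\ka\mathscr S(f).\]
Optimizing over $f$, we may replace the right side by $\M$.

The expectation above is at least $1$, while $\Omega_0^c$ contributes at most $e^{(\theta W(0)-\kb)t}\leq1/2$ to it. On $\mc A_\nu$, we have $|\Ql(\de_X)-\Ql(\nu)|\leq C_\eps t\ka^{-9/8}$, as in \eqref{LongError}. Hence
\[\tfrac12\,\E\big[e^{\theta\Ql(\de_X)}\big]\leq|\mc N|\,e^{C_\eps\theta t\ka^{-9/8}}\max_\nu q_\nu e^{\theta\Ql(\nu)},\]
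and the bound on $|\mc N|$ finishes the proof.\qed

\section{Proof of Theorem \ref{Main} Part 4 - The Quenched Exponent}\label{Part4}

\subsection{Outline}

Jensen's inequality gives $\overline\lambda_0\leq\overline\lambda_p$ for all $p>0$. Letting $p\to0$ in the result already proved, we get $\limsup_{\ka\to\infty}\ka(\overline\lambda_0-\rho\ga)\leq\alpha$. It remains to prove the following.

\begin{lemma}\label{Quenched}
$\displaystyle\liminf_{\ka\to\infty}\ka\big(\underline\lambda_0(\ka)-\rho\ga\big)\geq\alpha$.
\end{lemma}

\subsection{Proof of Lemma \ref{Quenched}}

We test $U_t:=\log u(t,\cdot)$ against a stationary density that slightly favors the catalyst. Fix $T,\eta>0$. In this proof, constants may depend on both. Define
\[\bar\xi_t:=\frac1\eta\int_{t-\eta}^t(\xi_s-\rho)\dd s,\qquad B':=\Big(\int_0^TP_v\dd v\Big)^2,\qquad B:=-\frac\Delta{2d}B',\]
and let
\[\chi_t:=\frac\ga\kb B\bar\xi_t,\qquad\varrho_t:=1+2\chi_t.\]
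The operators $B$ and $B'$ are bounded on $\ell^\infty$, and $|\partial_t\bar\xi_t|\leq1/\eta$. Hence $\langle\chi_t(0)\rangle=0$ and $\|\chi_t\|_\infty\leq C/\ka$. Also, $\partial_t\varrho_t=\Delta\Theta_t$ for a stationary field with $\|\Theta_t\|_\infty\leq C/\ka$.

By \eqref{PAM},
\[\partial_tU_t(x)=\ka\sum_{y\sim x}\big(e^{U_t(y)-U_t(x)}-1\big)+\ga\xi_t(x).\]
Let $\mathbf e_i$ be the unit vectors, and write $\nabla_if:=f(\mathbf e_i)-f(0)$. Put $z_i:=\nabla_iU_t$ and $j_i:=\nabla_i\Theta_t$. By spatial stationarity, for almost every $t$,
\[\frac{\mathrm d}{\mathrm dt}\langle\varrho_t(0)U_t(0)\rangle=\ga\langle\varrho_t(0)\xi_t(0)\rangle+\sum_{i=1}^d\Big\langle\ka\varrho_t(0)(e^{z_i}-1)+\ka\varrho_t(\mathbf e_i)(e^{-z_i}-1)-j_iz_i\Big\rangle.\]

For $r,r'\geq1/2$ and $z_0:=\frac12\log(r'/r)$, we have
\[re^z+r'e^{-z}=2\sqrt{rr'}\cosh(z-z_0)\geq2\sqrt{rr'}+\tfrac12(z-z_0)^2.\]
Completing the square in $z-z_0$ gives
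\[\ka r(e^z-1)+\ka r'(e^{-z}-1)-jz\geq-\ka\big(\sqrt r-\sqrt{r'}\big)^2-\frac{j^2}{2\ka}-|jz_0|.\]
In our case $j$ and $z_0$ are $O(1/\ka)$, and $(\nabla_i\sqrt{\varrho_t})^2=(\nabla_i\chi_t)^2+O(\ka^{-3})$. Therefore,
\begin{equation}\label{Growth}
\frac{\mathrm d}{\mathrm dt}\langle\varrho_t(0)U_t(0)\rangle\geq\rho\ga+\frac{\alpha_{T,\eta}}\ka-\frac C{\ka^2},
\end{equation}
where
\[\alpha_{T,\eta}:=2\ka\ga\big\langle\chi_0(0)(\xi_0(0)-\rho)\big\rangle-\ka^2\sum_{i=1}^d\big\langle(\nabla_i\chi_0)^2\big\rangle.\]
Note that $\alpha_{T,\eta}$ does not depend on $\ka$.

We next remove the weight $\varrho_t$. Let $Y:=U_t(0)-\rho\ga t$. Jensen's inequality in \eqref{FK} gives $\langle Y\rangle\geq0$. By the case $p=1$ of Theorem \ref{Main}, we then have eventually
\[\langle|Y|\rangle\leq2\langle Y^+\rangle\leq2\log\big(1+\langle e^Y\rangle\big)\leq Ct/\ka.\]
Thus $|\langle\chi_t(0)U_t(0)\rangle|=|\langle\chi_t(0)Y\rangle|\leq Ct/\ka^2$. Integrating \eqref{Growth}, we conclude that
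\[\liminf_{\ka\to\infty}\ka\big(\underline\lambda_0(\ka)-\rho\ga\big)\geq\alpha_{T,\eta}.\]

Finally, $\bar\xi_0(x)\to\xi_0(x)-\rho$ in $L^2$ as $\eta\to0$, and $B$ has symbol $\widehat B=(1-e^{-T\mc D})^2/\mc D$. By (V4),
\[\lim_{\eta\to0}\alpha_{T,\eta}=\frac{\si\ga^2}{2d}\int\frac{2\widehat B-\mc D\widehat B^2}{\mc D}\,\frac{\mathrm dk}{(2\pi)^d}=\frac{\si\ga^2}{2d}\int\frac{1-(1-\mc D\widehat B)^2}{\mc D^2}\,\frac{\mathrm dk}{(2\pi)^d}.\]
As $T\to\infty$, the last integral increases to $\int\mc D^{-2}\dd k/(2\pi)^d=G^*$. The limit is therefore $\alpha$.\qed

\section{Variational Problems}\label{Variational}

In this section we prove Lemma \ref{Limit}. If $d\geq6$, then $0\leq\M_{\ka,\eps}(\theta)\leq\theta W(0)\leq C_\eps\theta\ka^{-2}$, and the claim follows. From now on, let $d=5$.

\subsection{The Limit $\ka\to\infty$}

Let $\bar h_v$ be the kernel of $e^{v\Delta/2d}$ on $\R^5$, and define
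\[w_\eps:=\int_\eps^\infty(v-\eps)\,\bar h_v\dd v,\qquad\M_\eps(\theta):=\sup_{F\in H^1(\R^5),~\|F\|_2=1}\Big(\theta\,(F^2,w_\eps*F^2)-\|\nabla F\|_2^2\Big).\]
The function $w_\eps$ is bounded and uniformly continuous, and $\M_\eps(\theta)\geq0$. The local central limit theorem states that $v^{5/2}\sup_x|h_v(x)-\bar h_v(x)|\to0$ as $v\to\infty$. Hence
\begin{equation}\label{LCLT}
\lim_{\ka\to\infty}\sup_{x\in\Z^5}\big|\ka W(x)-w_\eps(x/\ka)\big|=0.
\end{equation}
We claim that $\ka\M_{\ka,\eps}(\theta)\to\M_\eps(\theta)$.

For the lower bound, take $F\in C_c^\infty(\R^5)$ with $\|F\|_2=1$, and let $f$ be the $\ell^2$ normalization of $F(\cdot/\ka)$. By \eqref{LCLT} and Riemann sums,
\[\ka\|f^2\|_W^2\to(F^2,w_\eps*F^2),\qquad\ka^2\mathscr S(f)\to\|\nabla F\|_2^2.\]
Such functions $F$ are dense, which gives the lower bound.

For the upper bound, let $f$ come within $\ka^{-2}$ of the supremum $\M_{\ka,\eps}(\theta)\geq0$. Then $\ka\mathscr S(f)\leq\theta W(0)+\ka^{-2}$, so $\mathscr S(f)=O(\ka^{-2})$. Let $F_0$ be the multilinear interpolation of $f$, and let $\bar f:=f(\lfloor\cdot\rfloor)$. Jensen's inequality on each unit cell gives
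\[\|F_0\|_2\leq1,\qquad\|\nabla F_0\|_2^2\leq\mathscr S(f),\qquad\|F_0-\bar f\|_2^2\leq C\mathscr S(f).\]
In particular, $\|F_0^2-\bar f^2\|_1\to0$. Set $F:=\ka^{5/2}F_0(\ka\,\cdot)$. By \eqref{LCLT} and the uniform continuity of $w_\eps$,
\[\ka\M_{\ka,\eps}(\theta)\leq\theta\,(F^2,w_\eps*F^2)-\|\nabla F\|_2^2+o(1).\]
Since $\|F\|_2\leq1$, normalizing $F$ bounds the right side by $\|F\|_2^2\,\M_\eps(\theta)+o(1)\leq\M_\eps(\theta)+o(1)$. This proves the claim.

\subsection{The Limit $\eps\to0$}

As $\eps\searrow0$, the kernels $w_\eps$ increase to
\[\int_0^\infty v\,\bar h_v(x)\dd v=\frac{(2d)^2}{16\pi^2|x|}.\]
By monotone convergence and an interchange of suprema, $\M_\eps(\theta)$ increases to the supremum in \eqref{Hartree} with the interaction multiplied by $A:=(2d)^2\theta$. The dilation $F\mapsto A^{5/2}F(A\,\cdot)$ shows that this supremum equals $A^2\mc P$. This proves Lemma \ref{Limit}, and completes the proof of Theorem \ref{Main}.\qed

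\end{document}
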